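\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}
\newtheorem{condition}[thr]{Condition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pq}{\widetilde Q}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Donaldson-Thomas invariants of brane tilings]
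{A short proof of the formula for the noncommutative Donaldson-Thomas invariants of brane tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozgovoy and Reineke expressed the Donaldson-Thomas type invariants of a consistent brane tiling as signed counts of ideals in a poset of paths, or of perfect matchings of the plane. We give a short proof of their formula. The sign is read off from the Hessian of the trace of the potential. This Hessian has even rank at every torus-fixed point, because a perfect matching supplies an involution that negates the potential. The proof uses no Calabi-Yau property, no obstruction theory and no monodromy.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this note is to simplify the proof of the main result of Mozgovoy and Reineke \cite{MR}, which extends Szendr\H oi's computation for the conifold \cite{Sz} to all consistent brane tilings. It says that the Donaldson-Thomas partition function of the quiver potential algebra $A$, framed at a vertex $i_0$, is
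$$Z^{i_0}_{DT}(A)=\sum_{\Om}(-1)^{\overline\Om_{i_0}+\ang{\overline\Om,\overline\Om}}x^{\overline\Om}.$$
Here $\Om$ runs over the finite ideals of the poset of paths starting at $i_0$, and $\overline\Om$ is the dimension vector of $\Om$. The sign records the parity of a tangent space of the moduli space, and the sum can be rewritten over perfect matchings of the plane. We prove all three assertions (Theorem \ref{thr:main}) under hypotheses implied by those of \cite{MR}.

The difficult part is the sign. In \cite{MR} it is obtained in three steps. A theorem of Behrend and Fantechi on equivariant symmetric obstruction theories \cite{BF} reduces it to the parity of a tangent space. Then $A$ is shown to be $3$-Calabi-Yau. Finally, the parity is extracted from the graded characters of $\Ext$-groups by Serre duality and an analysis of the weight lattice. Davison \cite{Da} weakened the hypotheses of \cite{MR}, and also passes through the theorem of Behrend and Fantechi.

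We replace the three steps by one observation (Proposition \ref{prp:sign}). The moduli space is the critical locus of $f=\tr W$ on a smooth variety $N$. Negating the arrows of a perfect matching takes $f$ to $-f$. At a torus-fixed point the Hessian of $f$ is therefore block off-diagonal and has even rank, which gives the parity of the tangent space. The same fact, applied to the fixed locus of a subtorus preserving $f$, shows that the fixed part of the Milnor fibre is empty or an odd-dimensional sphere up to homotopy. Hence the sign is $(-1)^{\dim N}$. The only result on the Behrend function that we need, beyond its definition, is its expression through the Milnor fibre. The Calabi-Yau theorem \cite[Theorem 6.3]{MR} is of independent interest, but it is neither used nor reproved here.

Several ingredients come from earlier work. The critical locus description is taken from \cite{Sz}, and the descriptions of paths and of fixed points are those of \cite{MR} (see also \cite[Section 2]{Da}). Height functions are a standard tool for dimers \cite{Th}. In \cite{MR} they are introduced after the bijection with perfect matchings has been proved; starting from them shortens that proof to a paragraph. The absence of invariant tangent vectors (Lemma \ref{lmm:rigid}), which the route through \cite{BF} also requires, appears in \cite[Lemma 4.1]{BF} for $\C^3$, in \cite[Proposition 2.5.1]{Sz} for the conifold and in \cite[Section 6]{Da} for brane tilings. We deduce it from the perfect matching attached to an ideal. Our Hessian argument is an elementary counterpart of the pairing of weights by duality in \cite{MNOP,MR,RS}. The idea of letting a circle act on the Milnor fibre comes from an example in the introduction of \cite{BF}.

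The closest recent work is that of Jiang \cite{Ji} on $\Hilb^n(\C^3)$. He notes that the local monodromy is trivial at a fixed point of an action giving $f$ weight one, and he relates the Milnor fibre to the rank of the Hessian. His results \cite[Corollary 2.2, Theorem 4.1, Proposition 5.1]{Ji} would also yield Proposition \ref{prp:sign}, even without its hypothesis on invariant tangent vectors. They rest, however, on the trace formulas of A'Campo \cite{AC} and Denef and Loeser \cite{DL} for arbitrary hypersurface singularities. Our proof needs the topology of just one singularity, the non-degenerate quadratic one.

Section \ref{sec:hilb} recalls the moduli spaces and lists the general facts that we quote. Everything specific to brane tilings is proved afterwards. In Section \ref{sec:paths} we describe the classes of paths, and in Section \ref{sec:ideals} we match ideals with perfect matchings. Section \ref{sec:torus} treats the torus action. In Section \ref{sec:dt} we compute the sign and prove the formula.

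\section{Hilbert schemes as critical loci}\label{sec:hilb}
Let $Q$ be a finite quiver with a potential $W$, and let $A=\C Q/(\partial W)$. Paths are composed from right to left. Fix $i_0\in Q_0$ and put $P=Ae_{i_0}$. The Ringel form of $Q$ is
$$\ang{\al,\beta}=\sum_{i\in Q_0}\al_i\beta_i-\sum_{a:i\to j}\al_i\beta_j.$$

For $\al\in\N^{Q_0}$, consider the pairs $(M,m)$ in which $M$ is a representation of $Q$ on the spaces $\C^{\al_i}$ and $m\in\C^{\al_{i_0}}$ generates $M$. The group $\prod_i\GL_{\al_i}$ acts freely on these pairs. The quotient $N$ is a smooth quasi-projective variety and, if it is not empty,
\begin{equation}\label{eq:dim}
\dim N=\al_{i_0}-\ang{\al,\al}.
\end{equation}
The derivative of the function $f=\tr W$ with respect to the matrix $M_a$ is the trace pairing with the matrix of $\partial W/\partial a$. So the zero scheme $X\subset N$ of $df$ is the Hilbert scheme $\Hilb^\al_{i_0}(A)$, which parametrizes the submodules $K\subset P$ with $\dim P/K=\al$. As for any Quot scheme, there is a natural identification
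\begin{equation}\label{eq:tangent}
T_KX=\Hom_A(K,P/K).
\end{equation}
These facts hold for every potential; see \cite[Section 1.2 and the proof of Theorem 1.3.1]{Sz}.

The Behrend function $\nu_X:X\to\Z$ is a constructible function that depends only on the scheme $X$. Whenever $X$ is the critical scheme of a regular function $f$ on a smooth variety $N$, it is given by \cite[Section 1.2]{Be}
\begin{equation}\label{eq:behrend}
\nu_X(p)=(-1)^{\dim N}(1-\chi(F_p)).
\end{equation}
Here $F_p=\{z\mid |z|\le r,\ f(z)=f(p)+\eta\}$, with $0<\eta\ll r\ll1$, is the Milnor fibre, taken in any holomorphic chart centred at $p$. It is a compact manifold with boundary, possibly empty.

\begin{dfn}
Let $\chi_c$ be the Euler characteristic with compact support. The Donaldson-Thomas type invariant of $X$ is $\#^{vir}X=\sum_{k\in\Z}k\,\chi_c(\nu_X^{-1}(k))$. We put
$$Z^{i_0}(A)=\sum_\al\chi_c(\Hilb^\al_{i_0}(A))x^\al,\qquad
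Z^{i_0}_{DT}(A)=\sum_\al\#^{vir}\Hilb^\al_{i_0}(A)\,x^\al.$$
\end{dfn}

We will use two standard facts from topology. First, passing to the fixed points of a torus preserves the Euler characteristic. This holds for $\chi$ when a compact torus acts smoothly on a compact manifold with boundary, and for $\chi_c$ of an invariant constructible subset when an algebraic torus acts on a variety. Second, by the Morse lemma, the Milnor fibre of a non-degenerate critical point in $d$ variables is homotopy equivalent to the sphere $S^{d-1}$ (see \cite{Mi}); it is empty for $d=0$.

\section{Brane tilings and paths}\label{sec:paths}
A brane tiling is a bipartite graph on $\R^2/\Z^2$ that cuts it into convex polygons. We work with the dual cell decomposition. Its $1$-skeleton is a quiver $Q$, and the boundary of each face is an oriented cycle of length at least two. Every arrow $a$ lies on one clockwise and one anticlockwise face, whose boundaries we write as $ap_a^+$ and $ap_a^-$. The potential $W$ is the sum of the clockwise boundaries minus the sum of the anticlockwise ones, so $\partial W/\partial a=p_a^+-p_a^-$.

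We write $u\sim v$ if the path $v$ is obtained from $u$ by repeatedly exchanging subpaths $p_a^+$ and $p_a^-$. The equivalence classes form a basis of $A$. Let $\pi:\pq\to Q$ be the lift of $Q$ to the plane, with the analogous relation $\sim$. Two paths in $\pq$ with the same source are equivalent exactly when their images in $Q$ are.

\begin{dfn}
A perfect matching of $Q$ or of $\pq$ is a set of arrows through which the boundary of every face passes exactly once.
\end{dfn}

The following condition is in force from now on.

\begin{condition}\label{cond:1}
The quiver $Q$ has a perfect matching. Moreover, $au\sim av$ implies $u\sim v$ for every arrow $a$ and all paths $u,v$ ending at the source of $a$.
\end{condition}

\begin{rmr}
The first requirement follows from the non-degeneracy assumed in \cite{MR}. The second is the first consistency condition \cite[Condition 4.12]{MR}.
\end{rmr}

Fix a perfect matching $D$ of $Q$. For a path $u$ in $Q$ or $\pq$, let $\deg u\in\N$ be the number of its arrows lying over $D$, counted with multiplicity. Face boundaries have degree one. Hence $\deg p_a^+=\deg p_a^-$, and equivalent paths have equal degrees.

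Two consecutive faces at a vertex of $\pq$ are separated by an arrow $a$. Their boundaries, based at this vertex, are either $ap_a^\pm$ or $p_a^\pm a$, so they are equivalent. Thus all face boundaries based at a given vertex lie in one class, denoted by $\om$. It commutes with paths, since $a\om\sim ap_a^+a\sim\om a$.

\begin{lmm}\label{lmm:paths}
Let $u,v$ be paths in $\pq$ with the same source and the same target, and suppose that $k=\deg u-\deg v\ge0$. Then $u\sim\om^kv$.
\end{lmm}
\begin{proof}
Identify two paths $w,w'$ whenever $\om^mw\sim\om^nw'$ for some $m,n\ge0$. As $\om$ commutes with paths, this is an equivalence relation compatible with composition. In the quotient category every face boundary is an identity, and so every arrow $a$ has the inverse $p_a^+$. This category is therefore a quotient of the edge-path groupoid of the plane. The plane is simply connected, so $u$ and $v$ are identified: $\om^mu\sim\om^nv$. Comparing degrees gives $n=m+k$, and Condition \ref{cond:1} lets us cancel $\om^m$.
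\end{proof}

A trivial path is equivalent only to itself, because the paths $p_a^\pm$ are non-trivial. So the lemma shows that \emph{every non-trivial cycle in $\pq$ has positive degree}.

Fix $o\in\pq_0$ over $i_0$, and let $\De$ be the set of classes of paths starting at $o$. Through $\pi$ it is a basis of $P$. Every $j\in\pq_0$ is the target of such a path, since $p_a^+$ leads from the target of $a$ back to its source. Let $v_j\in\De$ be a class of least degree with target $j$. By Lemma \ref{lmm:paths},
\begin{equation}\label{eq:basis}
\De=\{\om^kv_j\mid j\in\pq_0,\ k\ge0\},
\end{equation}
and an element of $\De$ is determined by its target and its degree. For an arrow $a:i\to j$ of $\pq$ we have
\begin{equation}\label{eq:eps}
av_i=\om^{\eps(a)}v_j,\qquad \eps(a)=\deg a+\deg v_i-\deg v_j\ge0.
\end{equation}
The sum of $\eps$ along a cycle is the degree of that cycle.

\section{Ideals and perfect matchings}\label{sec:ideals}
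We order $\De$ by declaring $u\le wu$ for all paths $w$ composable with $u$. An ideal is a downward closed subset $\Om\subset\De$. Equivalently, its complement is stable under left multiplication by arrows. For a finite ideal $\Om$, let $h_\Om(j)$ be the number of its elements with target $j\in\pq_0$, and define $\overline\Om\in\N^{Q_0}$ by $\overline\Om_i=\sum_{\pi(j)=i}h_\Om(j)$. The complement of $\Om$ is stable under $\om$, so
\begin{equation}\label{eq:g}
\De\setminus\Om=\{\om^kg_j\mid j\in\pq_0,\ k\ge0\},\qquad g_j:=\om^{h_\Om(j)}v_j.
\end{equation}
We write $1_I$ for the characteristic function of a set of arrows $I$.

\begin{lmm}\label{lmm:matching}
For a finite ideal $\Om$, the set $I(\Om)=\{a:i\to j\mid ag_i\ne g_j\}$ is a perfect matching of $\pq$. For every arrow $a:i\to j$ we have
$$1_{I(\Om)}(a)=\eps(a)+h_\Om(i)-h_\Om(j).$$
\end{lmm}
\begin{proof}
Since $ag_i\notin\Om$, we have $ag_i=\om^{c(a)}g_j$ with $c(a)\ge0$. By \eqref{eq:eps}, $c(a)=\eps(a)+h_\Om(i)-h_\Om(j)$. These non-negative integers add up to $1$ around each face. So $c$ is the characteristic function of a perfect matching.
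\end{proof}

In particular $\eps=1_{I_0}$, where $I_0=I(\emptyset)$. A perfect matching is called congruent to $I_0$ if it differs from $I_0$ in finitely many arrows. Every $I(\Om)$ has this property. The next condition is part of the second consistency condition \cite[Condition 5.3]{MR}. We need it only to rewrite the final formula in terms of perfect matchings.

\begin{condition}\label{cond:2}
Every $j\in\pq_0$ is the source of an arrow $a:j\to k$ with $av_j=v_k$, that is, with $a\notin I_0$.
\end{condition}

\begin{prp}\label{prp:bijection}
For every perfect matching $I$ congruent to $I_0$ there is a unique finitely supported function $h_I:\pq_0\to\Z$, its height function, such that
\begin{equation}\label{eq:height}
h_I(i)-h_I(j)=1_I(a)-\eps(a)\qquad\text{for all }a:i\to j.
\end{equation}
Under Condition \ref{cond:2}, the map $\Om\mapsto I(\Om)$ is a bijection from finite ideals to perfect matchings congruent to $I_0$, and $h_{I(\Om)}=h_\Om$.
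\end{prp}
\begin{proof}
The function $1_I-\eps$ sums to zero around each face. As the plane is simply connected, \eqref{eq:height} has a solution, unique up to a constant. As $1_I-\eps$ has finite support and the complement of a disc is connected, this solution is constant outside a finite set. We make that constant zero and obtain $h_I$. Lemma \ref{lmm:matching} gives $h_{I(\Om)}=h_\Om$, so the map is injective.

For surjectivity, we first show that $h_I\ge0$. By Condition \ref{cond:2}, every vertex is the source of an infinite path on which $\eps=0$. This path repeats no vertex, because non-trivial cycles have positive degree, and so it leaves the support of $h_I$. By \eqref{eq:height}, $h_I$ does not increase along it. Hence $h_I\ge0$. Now put $\Om=\{\om^kv_j\mid 0\le k<h_I(j)\}$. By \eqref{eq:height}, $h_I(i)+\eps(a)\ge h_I(j)$ for all $a:i\to j$. By \eqref{eq:eps}, this means that the finite set $\Om$ is an ideal. It has $h_\Om=h_I$, so $I(\Om)=I$.
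\end{proof}

\section{Torus action}\label{sec:torus}
Choose a lift of each vertex of $Q$, taking $o$ for $i_0$. This identifies $\pq_0$ with $Q_0\times\Z^2$. The lifts of an arrow $a:i\to j$ of $Q$ then go from $(i,\lambda)$ to $(j,\lambda+\delta(a))$ for some $\delta(a)\in\Z^2$. Put
$$\wt(a)=(\delta(a),\deg a)\in\Z^2\oplus\Z.$$
Every face boundary has weight $(0,1)$, so $\wt$ defines gradings of $A$ and $P$.

Let $T=T_0\times\C^*$, where $T_0=(\C^*)^2$. An element $\tau\in T$ acts on $N$ by multiplying each matrix $M_a$ by $\tau^{\wt(a)}$. Then
\begin{equation}\label{eq:weight}
f((t,s)\cdot y)=s\,f(y)\qquad\text{for }(t,s)\in T_0\times\C^*,\ y\in N,
\end{equation}
so $T$ acts on $X=\Hilb^\al_{i_0}(A)$. In terms of submodules, $\tau$ takes $K\subset P$ to its preimage under the map $u\mapsto\tau^{\wt(u)}u$, $u\in\De$. For a finite ideal $\Om$, let $K_\Om\subset P$ be the submodule spanned by $\De\setminus\Om$.

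\begin{lmm}\label{lmm:fixed}
The $T$-fixed points of $X$ are the submodules $K_\Om$ with $\overline\Om=\al$. They are finite in number.
\end{lmm}
\begin{proof}
A submodule is fixed exactly when it is graded. A class $u\in\De$ with target $(i,\lambda)$ lies in $e_iP$ and has weight $(\lambda,\deg u)$. By \eqref{eq:basis}, distinct elements of $\De$ in $e_iP$ have distinct weights. So the graded submodules are the submodules spanned by subsets of $\De$. A subset spans a submodule exactly when its complement is an ideal. Finally, an ideal containing the class of a path contains the classes of all its initial segments, and these are distinct. So only paths of length less than $\sum_i\al_i$ can occur in $\Om$.
\end{proof}

\begin{lmm}\label{lmm:rigid}
The tangent space of $X$ at $K=K_\Om$ contains no non-zero $T_0$-invariant vector.
\end{lmm}
\begin{proof}
For $j\in\pq_0$ put $P(j)=\C[\om]v_j$, $K(j)=\C[\om]g_j$ and $M(j)=P(j)/K(j)$, so that $P/K=\bigoplus_jM(j)$. By \eqref{eq:tangent}, an invariant tangent vector is a homomorphism $\phi:K\to P/K$ that preserves the $\Z^2$-grading. Thus $\phi(g_j)\in M(j)$ for all $j$.

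Let $a:i\to j$ be an arrow outside $I(\Om)$, so that $ag_i=g_j$. Multiplication by $a$ embeds $P(i)$ into $P(j)$ and takes $K(i)$ onto $K(j)$. It therefore embeds $M(i)$ into $M(j)$. Since $\phi(g_j)=a\phi(g_i)$, we have
$$\phi(g_i)=0\iff\phi(g_j)=0.$$
The same then holds for an arrow $a\in I(\Om)$, whose ends are joined by the path $p_a^+$, which avoids $I(\Om)$ by Lemma \ref{lmm:matching}. Now $\pq$ is connected, and $M(j)=0$ for some $j$ because $\Om$ is finite. So $\phi$ kills all the $g_j$, and these generate $K$ by \eqref{eq:g}.
\end{proof}

\section{Signs and Donaldson-Thomas invariants}\label{sec:dt}
The computation of the sign does not involve quivers.

\begin{prp}\label{prp:sign}
Let a torus $T=T_0\times\C^*$ act on a smooth variety $N$, and let $f$ be a regular function satisfying \eqref{eq:weight}. Let $p$ be a $T$-fixed point of the critical scheme $X$ of $f$.
\begin{enumerate}
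\item We have $\dim T_pX\equiv\dim N\pmod 2$.
\item If $(T_pX)^{T_0}=0$, then $\nu_X(p)=(-1)^{\dim N}$.
\end{enumerate}
\end{prp}
\begin{proof}
Let $H$ be the Hessian of $f$ at $p$. It is a symmetric bilinear form on $V=T_pN$ with kernel $T_pX$. By \eqref{eq:weight}, $f(p)=0$ and
\begin{equation}\label{eq:hessian}
H(\tau v,\tau w)=s\,H(v,w)\qquad\text{for }\tau=(t,s)\in T.
\end{equation}
Any $T$-stable subspace $E\subset V$ is the sum of the two eigenspaces of the involution $(1,-1)\in T$. Both are isotropic by \eqref{eq:hessian}. Hence $H|_E$ has a matrix
$$\begin{pmatrix}0&B\\B^{\mathsf t}&0\end{pmatrix},$$
and its rank $2\rk B$ is even. The case $E=V$ proves (1).

For (2) take $E=V^{T_0}$. By \eqref{eq:hessian}, $E$ is orthogonal to the other weight spaces of $T_0$. So the kernel of $H|_E$ is $E\cap\ker H=(T_pX)^{T_0}=0$. Thus $H|_E$ is non-degenerate, and $d=\dim E$ is even.

Let $S\subset T_0$ be the maximal compact subgroup. Take a holomorphic chart $(N,p)\to(V,0)$ whose differential at $p$ is the identity, and average it over $S$. In the resulting chart $S$ acts linearly. Form the Milnor fibre $F_p$ in this chart, using an $S$-invariant Hermitian norm. As $S$ preserves $f$, it acts on $F_p$. The fixed set is $F_p\cap E$, which is the Milnor fibre of $f|_E$. This function has a non-degenerate critical point at $0$, so $F_p\cap E$ is homotopy equivalent to a sphere of odd dimension $d-1$, or is empty if $d=0$. Therefore $\chi(F_p)=\chi(F_p\cap E)=0$, and \eqref{eq:behrend} gives (2).
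\end{proof}

We can now prove \cite[Proposition 4.14, Corollary 5.7, Theorem 7.1, Corollary 7.3]{MR}.

\begin{thr}\label{thr:main}
Let $A$ be the quiver potential algebra of a brane tiling satisfying Condition \ref{cond:1}, and let $i_0\in Q_0$.
\begin{enumerate}
\item Let $\Om\subset\De$ be a finite ideal, $\al=\overline\Om$ and $X=\Hilb^\al_{i_0}(A)$. Then
$$\dim T_{K_\Om}X\equiv\al_{i_0}+\ang{\al,\al}\pmod2,\qquad
\nu_X(K_\Om)=(-1)^{\al_{i_0}+\ang{\al,\al}}.$$
\item Summing over the finite ideals of $\De$, we have
$$Z^{i_0}(A)=\sum_\Om x^{\overline\Om},\qquad
Z^{i_0}_{DT}(A)=\sum_\Om(-1)^{\overline\Om_{i_0}+\ang{\overline\Om,\overline\Om}}x^{\overline\Om}.$$
\item If Condition \ref{cond:2} also holds, both sums may be taken over the perfect matchings $I$ congruent to $I_0$, with $\overline\Om$ replaced by the vector $\big(\sum_{\pi(j)=i}h_I(j)\big)_{i\in Q_0}$.
\end{enumerate}
\end{thr}
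\begin{proof}
By Lemmas \ref{lmm:fixed} and \ref{lmm:rigid}, both parts of Proposition \ref{prp:sign} apply at the point $K_\Om$. Together with \eqref{eq:dim}, this gives (1).

For any $\al$, the level sets of the Behrend function of $X=\Hilb^\al_{i_0}(A)$ are constructible and $T$-stable, and $X^T$ is finite. Passing to fixed points gives
$$\chi_c(X)=\#X^T,\qquad \#^{vir}X=\sum_{p\in X^T}\nu_X(p).$$
So (2) follows from (1) and Lemma \ref{lmm:fixed}. Part (3) follows from (2) and Proposition \ref{prp:bijection}.
\end{proof}

\begin{rmr}
For $\C^3$ we have $\ang{\al,\al}=-2\al^2$, and the sign is $(-1)^\al$, as in \cite{BF}. For the conifold with $i_0=0$ we have $\ang{\al,\al}=\al_0^2+\al_1^2-4\al_0\al_1$, and the sign is $(-1)^{\al_1}$, as in \cite{Sz}.
\end{rmr}

\end{document}
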